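\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pP}[1]{\mathrm{Prob}\left[#1\right]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{The Asymptotic Threshold for Nonlinear Johnson-Lindenstrauss Embeddings with Additive Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The 1984 lemma of Johnson and Lindenstrauss maps any $n$ unit vectors into dimension $O(\epsilon^{-2}\log n)$ and changes each inner product by at most $\epsilon$. Larsen and Nelson (2017) and Alon and Klartag (2017) showed that this is the right order of magnitude, and Burr, Gao, and Knoll (2018) found the exact constant for a random linear map applied to a single vector. In this paper, we find the asymptotic threshold for $n$-point sets and arbitrary maps. As $\epsilon\to0$ with $\epsilon\geq n^{-o(1)}$, the smallest dimension that suffices for all sets of $n$ unit vectors in $\R^d$ is
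\[
(1+o(1))\left(\frac1d+\frac{\epsilon^2}{2\log n}\right)^{-1}.
\]
The same threshold holds for the preservation of angles. For large $d$ it is $2\epsilon^{-2}\log n$, and linear maps need at least twice as many dimensions. The lower bound also applies to the preservation of squared distances up to relative error $\epsilon$.
\end{abstract}

\section{Introduction}

A lemma proved by Johnson and Lindenstrauss \cite{JL} in 1984 says that the geometry of $n$ points in a Euclidean space can be reproduced, approximately, in a space whose dimension is logarithmic in $n$. With the constant obtained by Dasgupta and Gupta \cite{DG} and Achlioptas \cite{Ach}, see also \cite{FM}, it reads as follows. All logarithms are natural, and $\|\cdot\|$ is the Euclidean norm.

\begin{theorem}[Johnson and Lindenstrauss \cite{JL}, in the form of \cite{DG}]\label{thm:JL}
Let $0<\epsilon<1$ and $k\geq 4(\epsilon^2/2-\epsilon^3/3)^{-1}\log n$. For every set $X$ of $n$ points in $\R^d$, there is a linear map $f:\R^d\to\R^k$ such that
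\begin{equation}\label{eq:mult}
\left|\|f(x)-f(y)\|^2-\|x-y\|^2\right|\leq\epsilon\|x-y\|^2\qquad\text{for all }x,y\in X.
\end{equation}
\end{theorem}

In many applications the data lie on the unit sphere $S^{d-1}$ and are compared through inner products or angles. We call a map $f:X\to\R^k$, defined on a set $X\subset S^{d-1}$, an \emph{$\epsilon$-embedding} if
\begin{equation}\label{eq:ip}
|\ip{f(x)}{f(y)}-\ip{x}{y}|\leq\epsilon\qquad\text{for all }x,y\in X,
\end{equation}
including $x=y$. The map may be nonlinear and may depend on $X$ in any way. Our subject is the quantity
\[
k_0(n,d,\epsilon)=\min\{k:\text{every $X\subset S^{d-1}$ with $|X|\leq n$ has an $\epsilon$-embedding in $\R^k$}\}.
\]
Applying Theorem \ref{thm:JL} to $X\cup(-X)$ and polarizing gives $k_0\leq 8\epsilon^{-2}\log n\,[1+o(1)]$.

The order of magnitude of $k_0$ is known. Alon \cite{Alon} gave a lower bound that falls short by a factor of $\log(1/\epsilon)$. Larsen and Nelson removed this factor, first for linear maps \cite{LN1} and then for all maps \cite{LN2}. Alon and Klartag \cite{AK} studied additive errors such as (\ref{eq:ip}) in every dimension $d$, and their results give $k_0=\Theta(\min\{d,\epsilon^{-2}\log n\})$ for $\epsilon\geq n^{-0.49}$. Recently, Jain \cite{Jain} settled the order of magnitude for the remaining values of $\epsilon$. The lower bounds of \cite{LN2,AK} come from counting arguments, and they match the upper bound only up to an unspecified constant factor.

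An exact constant is known for a different problem. Suppose that a random matrix must preserve the squared norm of each fixed vector, up to a factor $1\pm\epsilon$, with probability $1-\delta$. Sharpening the lower bounds of Kane, Meka, and Nelson \cite{KMN} and of Jayram and Woodruff \cite{JW}, Burr, Gao, and Knoll \cite{BGK} proved that the required number of rows is asymptotic to $4\epsilon^{-2}\log(1/\delta)$. Their theorem shows what can be achieved by choosing a linear map without looking at the data and taking a union bound. It does not tell us how many dimensions a set of $n$ points needs.

We answer this question for $k_0$. Put
\[
\kappa(n,d,\epsilon)=\left(\frac1d+\frac{\epsilon^2}{2\log n}\right)^{-1}.
\]
Throughout the paper, $o(1)$ denotes a quantity that tends to zero, uniformly in $d$, as
\begin{equation}\label{eq:limit}
\epsilon\to0\qquad\text{and}\qquad\frac{\log(1/\epsilon)}{\log n}\to0.
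\end{equation}
This includes the classical setting, in which $n\to\infty$ first and $\epsilon\to0$ afterwards.

\begin{theorem}\label{thm:main}
We have
\[
k_0(n,d,\epsilon)=\kappa(n,d,\epsilon)\,[1+o(1)].
\]
The same formula holds if, in place of (\ref{eq:ip}), we make the stronger demand that $f$ maps $X$ into $S^{k-1}$ and changes the angle between any two points by at most $\epsilon$.
\end{theorem}

When $d$ is unrestricted, the threshold is $2\epsilon^{-2}\log n$, see Figure \ref{fig:line}. This is the dimension in which the greedy construction of spherical codes \cite{Shannon,Wyner} produces $n$ nearly orthogonal vectors. Theorem \ref{thm:main} says that this dimension is enough for every configuration, and that some configurations need it. It does not decide whether an orthonormal set is one of them. The threshold is out of reach for linear maps, which need dimension at least $4\epsilon^{-2}\log n\,[1-o(1)]$, see Proposition \ref{prop:linear}.

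\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}
\draw[latex-latex] (-6.5,0)--(6.5,0);
\foreach \x/\lab in {-4.5/c,-1.5/2,1.5/4,4.5/8}
 \draw (\x,0.1)--(\x,-0.1) node[below] {$\lab\,\epsilon^{-2}\log n$};
\draw[-latex,dashed] (-4.5,0.45)--(-6.5,0.45);
\draw[-latex,dashed] (4.5,0.45)--(6.5,0.45);
\draw[-latex,blue] (-1.55,0.9)--(-6.5,0.9) node[midway,above] {Some set does not embed};
\draw[-latex,green!50!black] (-1.45,0.9)--(6.5,0.9) node[midway,above] {Every set embeds};
\end{tikzpicture}
\end{center}
\caption{The target dimension for $\epsilon$-embeddings when $d$ is large, up to factors $1+o(1)$. The dashed arrows are the bounds from \cite{LN2,AK} and Theorem \ref{thm:JL}. The solid arrows are given by Theorem \ref{thm:main}.\label{fig:line}}
\end{figure}

For distances, we obtain the following. Part (a) gives the threshold for Euclidean dimension reduction in the additive sense of Alon and Klartag \cite{AK}.

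\begin{cor}\label{cor:dist}
\leavevmode
\begin{enumerate}[(a)]
\item The least $k$ such that every set of at most $n$ points in the unit ball of $\R^d$ can be mapped into $\R^k$, with all squared distances changed by at most $\epsilon$, is
\[
\left(\frac1d+\frac{\epsilon^2}{8\log n}\right)^{-1}[1+o(1)].
\]
\item There is a set $X$ of at most $n$ points in $\R^d$ such that any map $f:X\to\R^k$ satisfying (\ref{eq:mult}) has $k\geq\kappa(n,d,\epsilon)\,[1-o(1)]$.
\end{enumerate}
\end{cor}

We do not prove an upper bound matching part (b). For the relative error (\ref{eq:mult}) and arbitrary maps, part (b) and Theorem \ref{thm:JL} place the optimal constant between $2$ and $8$, and its value remains open.

The paper has the following plan. In Section \ref{sec:main}, we prove Theorem \ref{thm:main} and its consequences. For the upper bound, we project onto a random subspace and then move each point by about $\epsilon/2$ at most. For the lower bound, we show that no such perturbation can succeed below the threshold, and that for a suitable set $X$ every $\epsilon$-embedding is a small perturbation of a linear map. These two facts are stated in Section \ref{sec:lower}, and their proofs are postponed. In Section \ref{sec:rigid}, we construct the sets whose embeddings are nearly linear. In Section \ref{sec:sample}, we prove the inequality for Gaussian samples that limits what a perturbation can do.

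\section{The Asymptotic Threshold}\label{sec:main}

This section contains the proof of Theorem \ref{thm:main}, apart from the two postponed results. We write $\Pi_E$ for the orthogonal projection onto a subspace $E$, and $\angle(x,y)\in[0,\pi]$ for the angle between two vectors. For matrices, $\|\cdot\|_F$ and $\ip{\cdot}{\cdot}_F$ are the Frobenius norm and inner product, and $\|\cdot\|_{\op}$ is the operator norm. A set $X$ is \emph{symmetric} if $X=-X$.

\subsection{Random Subspaces}

We use three standard facts. In the first two, $u$ is uniformly distributed on $S^{k-1}$ and $0<\beta<1$.
\begin{enumerate}[(i)]
\item For a unit vector $e$, we have $\pP{\ip{u}{e}>\beta}\leq e^{-k\beta^2/2}$, see \cite[Lemma 2.2]{Ball}.
\item If a closed subset of $S^{k-1}$ has measure at least $1/2$, then the angular distance from $u$ to this set exceeds $\arcsin\beta$ with probability at most $e^{-k\beta^2/2}$. This follows from (i) and L\'evy's isoperimetric inequality, see \cite[Lecture 8]{Ball}.
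\item If $E$ is a uniformly random $k$-dimensional subspace of $\R^p$, $v\in\R^p$, and $0<\xi<1$, then, by \cite{DG},
\[
\pP{\left|\tfrac pk\|\Pi_Ev\|^2-\|v\|^2\right|>\xi\|v\|^2}\leq 2e^{-\frac k4\xi^2\left(1-\frac23\xi\right)}.
\]
\end{enumerate}

Let $2\leq k<d$, let $E$ be a uniformly random $k$-dimensional subspace of $\R^d$, and fix $x\in S^{d-1}$. Almost surely, $s_x=\|\Pi_Ex\|^2$ lies in $(0,1)$. The normalized projection of $x$ can then be written as
\[
u_x=\frac{\Pi_Ex}{\sqrt{s_x}}=\sqrt{s_x}\,x+\sqrt{1-s_x}\,\zeta_x,
\]
where $\zeta_x$ is a unit vector orthogonal to $x$. The subspace $E_x=E\cap x^\perp$ is orthogonal to both $u_x$ and $\zeta_x$, and $E=E_x\oplus\R u_x$. We set $V_x=E_x\oplus\R\zeta_x$.

\begin{lemma}\label{lem:flag}
The space $V_x$ is a uniformly random $k$-dimensional subspace of $x^\perp$. Conditionally on $V_x$, the vector $\zeta_x$ is uniformly distributed on the unit sphere of $V_x$.
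\end{lemma}
\begin{proof}
The orthogonal maps fixing $x$ preserve the distribution of $E$, and hence that of $(V_x,\zeta_x)$. They act transitively on the pairs consisting of a $k$-dimensional subspace of $x^\perp$ and a unit vector in it. There is only one invariant distribution on these pairs, and it is the one described.
\end{proof}

\subsection{Upper Bound: A Corrected Random Projection}

A random projection distorts a given inner product with probability roughly $e^{-k\epsilon^2/2}$. At the threshold, this is small enough for a union bound over the $n$ pairs containing one point, but not over all $n^2$ pairs. The smaller union bound shows that at least half of the possible positions of each point are good. By isoperimetry, all of the points are then \emph{close} to good positions. We move every point halfway to such a position, so that each pair receives half of its correction from each end.

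Moving a projected point so as to satisfy linear inequalities is an idea from the theory of terminal embeddings \cite{MMMR,NN}, and isoperimetry for an intersection of slabs appears in the bipartite embedding of Alon and Klartag \cite{AK}.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ with the following property. Let $2\leq k<d$, and set
\[
\beta=\sqrt{\frac{2\log(4n)}{k}}\qquad\text{and}\qquad\alpha=\beta\sqrt{1-\frac kd}.
\]
For every $X\subset S^{d-1}$ with $|X|\leq n$, there is a map $f:X\to S^{k-1}$ such that
\[
|\angle(f(x),f(y))-\angle(x,y)|\leq\alpha+C\beta^{3/2}\qquad\text{for all }x,y\in X.
\]
\end{theorem}

\begin{proof}
By increasing $C$, we may assume that $\beta$ is smaller than any given absolute constant. All implied constants in this proof are absolute. Let $E$ be a random subspace as above. For $x,y\in X$, put $z_{xy}=y-\ip{x}{y}x$, a vector in $x^\perp$ of norm $\sin\angle(x,y)$.

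We apply (iii), with $\xi=3\beta$, to $x$ and $E$, and also to $z_{xy}$ and $V_x\subset x^\perp$. There are at most $n^2$ nontrivial applications, and each fails with probability at most $2(4n)^{-3}$. Since $1/(d-1)\leq\beta^2$, with probability at least $3/4$ we have
\begin{equation}\label{eq:norms}
s_x=\frac kd\,(1+O(\beta))\qquad\text{and}\qquad\|\Pi_{V_x}z_{xy}\|^2=\frac kd\,(1+O(\beta))\|z_{xy}\|^2\qquad\text{for all }x,y\in X.
\end{equation}

Next, fix $x$, condition on $V_x$, and consider the set
\[
\Gamma_x=\left\{v\in V_x:\ \|v\|=1\text{ and }|\ip{v}{z_{xy}}|\leq\beta\|\Pi_{V_x}z_{xy}\|\text{ for all }y\in X\right\}.
\]
Since $e^{-k\beta^2/2}=1/(4n)$, fact (i) shows that $\Gamma_x$ has measure at least $1/2$ in the unit sphere of $V_x$. By (ii) and Lemma \ref{lem:flag}, except with probability $1/(4n)$, there is $v_x\in\Gamma_x$ whose angle $\psi_x$ with $\zeta_x$ is at most $\arcsin\beta$. Hence, with probability at least $1/2$, such a vector exists for every $x\in X$ and (\ref{eq:norms}) holds. We fix a subspace $E$ with these properties.

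Write $v_x/\cos\psi_x=\zeta_x+p_x$, where $p_x\in E_x$ and $\|p_x\|=\tan\psi_x$. Put
\[
r_x=\sqrt{1-s_x}\,p_x\qquad\text{and}\qquad\alpha_1=\max_{x\in X}\ \beta\sqrt{\frac{1-s_x}{1-\beta^2}}.
\]
Then $\alpha_1\leq2\beta$, and (\ref{eq:norms}) gives $\alpha_1\leq\alpha+O(\beta^{3/2})$. As $u_x+r_x=\sqrt{s_x}\,x+\sqrt{1-s_x}\,v_x/\cos\psi_x$, we obtain
\begin{equation}\label{eq:rx}
r_x\in E_x,\qquad\|r_x\|\leq\alpha_1,\qquad|\ip{u_x+r_x}{z_{xy}}|\leq\alpha_1\|\Pi_{V_x}z_{xy}\|\quad\text{for all }y\in X.
\end{equation}
Identifying $E$ with $\R^k$, we define
\[
f(x)=\frac{u_x+r_x/2}{\|u_x+r_x/2\|}.
\]

Fix $x,y\in X$, and let $\theta=\angle(x,y)$ and $\theta'=\angle(f(x),f(y))$. Since $u_x+r_x\in E$,
\[
\ip{u_x+r_x}{u_y}=\frac{\ip{u_x+r_x}{y}}{\sqrt{s_y}}=\sqrt{\frac{s_x}{s_y}}\,\cos\theta+\frac{\ip{u_x+r_x}{z_{xy}}}{\sqrt{s_y}}.
\]
By (\ref{eq:norms}) and (\ref{eq:rx}), the last term is at most $\alpha_1\sin\theta+O(\beta^2)$ in absolute value. We insert this formula, and the one with $x$ and $y$ exchanged, into the identity
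\[
\ip{u_x+r_x/2}{u_y+r_y/2}=\tfrac12\ip{u_x+r_x}{u_y}+\tfrac12\ip{u_y+r_y}{u_x}+\tfrac14\ip{r_x}{r_y}.
\]
The average of $\sqrt{s_x/s_y}$ and its reciprocal is $1+O(\beta^2)$. Also $\|u_x+r_x/2\|=1+O(\beta^2)$, because $r_x\perp u_x$. Therefore, for an absolute constant $C_1$,
\begin{equation}\label{eq:cos}
|\cos\theta'-\cos\theta|\leq\alpha_1\sin\theta+C_1\beta^2.
\end{equation}
It remains to show that $|\theta'-\theta|\leq\alpha_1+O(\beta^{3/2})$. There are two cases.

Suppose that $\sin\theta\geq\sqrt\beta$, and let $h=\alpha_1+(C_1+5)\beta^{3/2}\leq3\beta$. Then $\theta\pm h\in[0,\pi]$ and
\[
|\cos(\theta\pm h)-\cos\theta|\geq h\sin\theta-h^2/2>\alpha_1\sin\theta+C_1\beta^2.
\]
Since the cosine is monotone on $[0,\pi]$, Inequality (\ref{eq:cos}) gives $|\theta'-\theta|\leq h$.

Suppose now that $\sin\theta<\sqrt\beta$. Since $v_x\in\Gamma_x$ and $\|v_x-\zeta_x\|\leq2\beta$, we have $|\ip{\zeta_x}{z_{xy}}|\leq3\beta\|\Pi_{V_x}z_{xy}\|$. By (\ref{eq:norms}), the two components of $\Pi_Ey=\ip{u_x}{y}u_x+\Pi_{E_x}z_{xy}$ therefore satisfy
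\[
\ip{u_x}{y}=\sqrt{k/d}\,(1+O(\beta))\cos\theta\qquad\text{and}\qquad\|\Pi_{E_x}z_{xy}\|=\sqrt{k/d}\,(1+O(\beta))\sin\theta.
\]
Thus $\varphi=\angle(u_x,u_y)$ lies on the same side of $\pi/2$ as $\theta$, and $|\varphi-\theta|\leq|\tan\varphi-\tan\theta|=O(\beta^{3/2})$. Finally, $\angle(f(x),u_x)$ and $\angle(f(y),u_y)$ are at most $\alpha_1/2$, so $|\theta'-\varphi|\leq\alpha_1$.
\end{proof}

Once $E$ is chosen, any vectors satisfying (\ref{eq:rx}) can serve as the corrections. They can be found by solving one convex quadratic program for each point.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Fix $0<\eta<1$ and write $\kappa=\kappa(n,d,\epsilon)$. If $d\leq(1+\eta)\kappa$, we use the identity map. Otherwise, the definition of $\kappa$ gives $\kappa>\eta\epsilon^{-2}\log n$. Let $k=\lfloor(1+\eta)\kappa\rfloor<d$. In the limit (\ref{eq:limit}), we eventually have $k\geq(1+\eta/2)\kappa$. Hence $\beta=O(\epsilon/\sqrt\eta)$ and
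\[
\alpha^2=2\log(4n)\left(\frac1k-\frac1d\right)\leq\frac{2\log(4n)}{1+\eta/2}\left(\frac1\kappa-\frac1d\right)=\frac{1+o(1)}{1+\eta/2}\,\epsilon^2.
\]
So $\alpha+C\beta^{3/2}\leq\epsilon$ eventually, and the map of Theorem \ref{thm:upper} changes every angle by at most $\epsilon$. It is an $\epsilon$-embedding because the cosine is $1$-Lipschitz.
\end{proof}

\subsection{Lower Bound for Arbitrary Maps}\label{sec:lower}

If $X$ is symmetric and $f$ is an $\epsilon$-embedding of $X$, then so is its odd part $F(x)=(f(x)-f(-x))/2$. We always extend an odd $\epsilon$-embedding to the multiples of points of $X$ by setting $F(ax)=aF(x)$ for $a\in\R$.

The first postponed result says that a Gaussian sample can be enlarged to a set whose embeddings are all close to linear maps. It is proved in Section \ref{sec:rigid}.

\begin{theorem}\label{thm:rigid}
Let $0<\epsilon\leq1/100$, let $\ell\geq0$ and $t\geq1$ be integers, and put $m=2^\ell$ and $d=mt$. There is a group $\G$ of $m$ orthogonal $d\times d$ matrices with the following property. Let $\gamma_1,\dots,\gamma_P$ be independent standard Gaussian vectors in $\R^d$, where $P\geq\epsilon^{-6t}$. With probability at least $0.9$, there is a symmetric set $X\subset S^{d-1}$ such that:
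\begin{enumerate}[(a)]
\item $|X|\leq4m^2P$, and $X$ contains $g\gamma_i/\|\gamma_i\|$ for all $g\in\G$ and $i\leq P$.
\item For every $k$ and every odd $\epsilon$-embedding $F:X\to\R^k$, there is $A\in\R^{k\times d}$ with
\[
\left|\|A\|_F^2-d\right|\leq30\epsilon d\qquad\text{and}\qquad\frac1{mP}\sum_{g\in\G}\sum_{i=1}^P\|F(g\gamma_i)-Ag\gamma_i\|^2\leq(30+11\ell)^2\epsilon d.
\]
\end{enumerate}
\end{theorem}

The second result says that vectors which are correlated with a large Gaussian sample cannot have uniformly small inner products. It is proved in Section \ref{sec:sample}.

\begin{theorem}\label{thm:sample}
Let $0<\sigma\leq1/2$, let $R$ be a symmetric $d\times d$ matrix with $\|R\|_{\op}\leq\sigma$, and put $I=-\frac12\log\det(\Id-R^2)$. Let $x_1,\dots,x_N,y_1,\dots,y_N$ be independent standard Gaussian vectors in $\R^d$, where
\begin{equation}\label{eq:Nlarge}
\sqrt{\log N}\geq\sqrt I+4\sqrt{\log(1/\sigma)}.
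\end{equation}
With probability at least $0.9$, the inequality
\begin{equation}\label{eq:sample}
\frac1{N^2}\sum_{i,j=1}^N\ip{x_i}{Ry_j}\ip{p_i}{q_j}\leq(1+10\sigma^2)\max_{i,j}|\ip{p_i}{q_j}|+1600\sigma^2
\end{equation}
holds simultaneously for all vectors $p_i,q_j$ of norm at most $2$ in any Euclidean space.
\end{theorem}

The linear map in Theorem \ref{thm:rigid} depends on the sample, whereas the matrix $R$ in Theorem \ref{thm:sample} must be fixed in advance. As in the lower bound for linear maps in \cite{LN1}, we deal with this by a union bound over a net of matrices. The next theorem completes the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:lower}
Let $0<\eta<1/2$, and suppose that $\epsilon$ and $\log(1/\epsilon)/\log n$ are sufficiently small in terms of $\eta$. For every $d\geq1$, there is a symmetric set $X\subset S^{d-1}$ with $|X|\leq n$ that has no $\epsilon$-embedding in $\R^k$ for any $k\leq(1-2\eta)\kappa(n,d,\epsilon)$.
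\end{theorem}

\begin{proof}
In this proof, $\eta$ is fixed and the asymptotic notation may depend on it. If $d<1/\epsilon$, we take the standard basis and its negative. The images of the basis have a strictly diagonally dominant Gram matrix, so any $\epsilon$-embedding has $k\geq d\geq\kappa$. From now on, $d\geq1/\epsilon$.

\medskip\noindent\emph{The parameters.}
Let $t_0=\lfloor\log n/(12\log(1/\epsilon))\rfloor$, which tends to infinity, and let $d_1=\min\{d,\lfloor\epsilon^{-3}t_0\rfloor\}$. Take the least $\ell\geq0$ with $d_1\leq2^\ell t_0$, and put $m=2^\ell$ and $t=\lfloor d_1/m\rfloor$. Either $m=1$ or $d_1/m>t_0/2$, so $mt=(1-o(1))d_1$. Moreover, $\epsilon^{-2}\log n=o(\epsilon^{-3}t_0)$. It follows that $\kappa(n,mt,\epsilon)=(1-o(1))\kappa(n,d,\epsilon)$. Passing to a subspace, we may thus assume that
\[
d=mt\geq\frac1{2\epsilon},\qquad t\leq t_0,\qquad m\leq2\epsilon^{-3},
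\]
and it suffices to exclude the single dimension $k=\lfloor(1-\eta)\kappa(n,d,\epsilon)\rfloor$. For this $k$,
\begin{equation}\label{eq:kd}
1\leq k\leq(1-\eta)d\qquad\text{and}\qquad\frac{kd}{d-k}=\left(\frac1k-\frac1d\right)^{-1}\leq2(1-\eta)\epsilon^{-2}\log n.
\end{equation}

Let $\Net$ be an $\epsilon$-net of the unit sphere of $(\R^{k\times d},\|\cdot\|_F)$ with $|\Net|\leq(3/\epsilon)^{kd}$. Set
\[
J=\lceil8\log(10|\Net|)\rceil,\qquad N=\left\lfloor\frac{n}{8m^2J}\right\rfloor,\qquad P=2JN.
\]
Each of $1/\epsilon$, $m$, $d$, and $J$ is $n^{o(1)}$, so $N=n^{1-o(1)}$. In particular, $P\geq\sqrt n\geq\epsilon^{-6t}$. We also have $4m^2P\leq n$.

Put $\rho=(1+\eta/4)\epsilon$ and $\sigma=2\epsilon/\eta$. For each $B\in\Net$, choose an orthogonal projection $\Pi$ of rank $k$ whose range contains the rows of $B$, and define
\[
R_B=\rho\left(\Pi-\frac{k}{d-k}(\Id-\Pi)\right).
\]
By (\ref{eq:kd}), this matrix satisfies
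\begin{equation}\label{eq:RB}
BR_B=\rho B,\qquad\tr R_B=0,\qquad\|R_B\|_{\op}\leq\sigma,\qquad\|R_B\|_F^2=\frac{\rho^2kd}{d-k}\leq(2-\eta)\log n.
\end{equation}
For $R=R_B$, we get $I\leq\|R_B\|_F^2/(2-2\sigma^2)\leq(1-\eta/2+o(1))\log n$. Since $\log(1/\sigma)=o(\log n)$, Condition (\ref{eq:Nlarge}) holds.

\medskip\noindent\emph{The point set.}
Call a list $(x_1,\dots,x_N,y_1,\dots,y_N)$ of vectors in $\R^d$ \emph{good for $B$} if the conclusion of Theorem \ref{thm:sample} holds with $R=R_B$, and if
\begin{equation}\label{eq:good}
\left\|\frac1N\sum_ix_ix_i^\T-\Id\right\|_{\op}\leq\epsilon\qquad\text{and}\qquad\frac1N\sum_i\left(1-\frac{\|x_i\|}{\sqrt d}\right)^2\leq\sqrt\epsilon,
\end{equation}
together with the same two inequalities for the $y_j$. For independent standard Gaussian vectors, the matrix in (\ref{eq:good}) has expected squared Frobenius norm $d(d+1)/N=o(\epsilon^2)$. The average in (\ref{eq:good}) has expectation at most $\E(1-\|x_1\|^2/d)^2=2/d\leq4\epsilon$. By Markov's inequality and Theorem \ref{thm:sample}, a Gaussian list is good for $B$ with probability at least $3/4$.

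Draw $\gamma_1,\dots,\gamma_P$ as in Theorem \ref{thm:rigid}, and split them into $J$ batches of size $2N$. Applying each $g\in\G$ to each batch gives $mJ$ lists, every one of which is distributed as a Gaussian list. Fix $B$. For each batch, the fraction of its $m$ lists that are not good for $B$ is a random variable in $[0,1]$ with mean at most $1/4$, and these $J$ variables are independent. By Hoeffding's inequality, their average is at least $1/2$ with probability at most $e^{-J/8}\leq1/(10|\Net|)$.

We can therefore fix $\gamma_1,\dots,\gamma_P$ so that the set $X$ of Theorem \ref{thm:rigid} exists and, for every $B\in\Net$, more than half of the lists are good for $B$. This set is symmetric and has at most $n$ points.

\medskip\noindent\emph{The contradiction.}
Suppose that $X$ has an $\epsilon$-embedding in $\R^k$. Let $F$ be its odd part, let $A$ be given by Theorem \ref{thm:rigid}(b), and choose $B\in\Net$ with $\|A/\sqrt d-B\|_F\leq31\epsilon$. Since $\ell=O(\log(1/\epsilon))$, we have $(30+11\ell)^2\epsilon=o(1)$. On at least half of the lists, the mean of $\|F(v)-Av\|^2$ is at most twice its overall mean. Hence there is a list $(x_1,\dots,y_N)$ that is good for $B$ and on which this mean is $o(d)$. Define vectors in $\R^k\oplus\R^d$ by
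\[
p_i=\frac{(F(x_i),\,x_i)}{\|x_i\|}\qquad\text{and}\qquad q_j=\frac{(F(y_j),\,-y_j)}{\|y_j\|}.
\]
Since $F$ is an $\epsilon$-embedding, these vectors have norm at most $2$ and $|\ip{p_i}{q_j}|\leq\epsilon$. The right side of (\ref{eq:sample}) is thus at most $\epsilon+O(\epsilon^2)$.

The left side of (\ref{eq:sample}) equals $\ip{YR_B}{Z}_F$, where $Y=\frac1N\sum_ip_ix_i^\T$ and $Z=\frac1N\sum_jq_jy_j^\T$. We compare $Y$ and $Z$ with the matrices
\[
Y_0=\begin{pmatrix}B\\ \Id/\sqrt d\end{pmatrix}\qquad\text{and}\qquad Z_0=\begin{pmatrix}B\\ -\Id/\sqrt d\end{pmatrix},
\]
both of Frobenius norm $\sqrt2$. The vectors $e_i=p_i-Y_0x_i$ can be written as
\[
e_i=\left(1-\frac{\|x_i\|}{\sqrt d}\right)p_i+\left(\frac{F(x_i)-Ax_i}{\sqrt d}+\Big(\frac A{\sqrt d}-B\Big)x_i,\ 0\right).
\]
By (\ref{eq:good}) and the choice of $B$ and of the list, $\frac1N\sum_i\|e_i\|^2=o(1)$. With $\Sigma=\frac1N\sum_ix_ix_i^\T$, we have $Y=Y_0\Sigma+\frac1N\sum_ie_ix_i^\T$, and so
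\[
\|Y-Y_0\|_F\leq\|Y_0\|_F\|\Sigma-\Id\|_{\op}+\|\Sigma\|_{\op}^{1/2}\Big(\frac1N\sum_i\|e_i\|^2\Big)^{1/2}=o(1).
\]
In the same way, $\|Z-Z_0\|_F=o(1)$. It now follows from (\ref{eq:RB}) that
\[
\ip{YR_B}{Z}_F=\ip{Y_0R_B}{Z_0}_F+o(\sigma)=\ip{BR_B}{B}_F-\frac{\tr R_B}{d}+o(\epsilon)=\rho+o(\epsilon).
\]
Inequality (\ref{eq:sample}) therefore gives $(1+\eta/4)\epsilon\leq\epsilon+o(\epsilon)$, a contradiction.
\end{proof}

\subsection{Distances and Linear Maps}

\begin{proof}[Proof of Corollary \ref{cor:dist}]
For the upper bound in (a), apply Theorem \ref{thm:main}, with error $\epsilon/2$, to the directions of the nonzero points. This gives a map $f$ into the unit sphere. The map sending $x$ to $\|x\|f(x/\|x\|)$, and $0$ to $0$, preserves norms and changes inner products by at most $\epsilon/2$. It therefore changes squared distances by at most $\epsilon$.

For the lower bounds, let $f$ be any map on a symmetric set $X\subset S^{d-1}$. Its odd part $F$ satisfies
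\[
8\ip{F(x)}{F(y)}=\|f(x)-f(-y)\|^2+\|f(-x)-f(y)\|^2-\|f(x)-f(y)\|^2-\|f(-x)-f(-y)\|^2.
\]
If $f$ changes squared distances by at most $\epsilon$, then $F$ is an $(\epsilon/2)$-embedding. If $f$ satisfies (\ref{eq:mult}), then $F$ is an $\epsilon$-embedding, because $2\|x+y\|^2+2\|x-y\|^2=8$. Both lower bounds now follow from Theorem \ref{thm:lower}.
\end{proof}

The nonlinearity in Theorem \ref{thm:upper} cannot be avoided. This is a short consequence of the theorem of Burr, Gao, and Knoll, in the spirit of \cite{LN1}.

\begin{prop}\label{prop:linear}
For $d=\lceil\epsilon^{-3}\log n\rceil$, there is a set $X\subset S^{d-1}$ with $|X|\leq n$ such that every linear $\epsilon$-embedding of $X$ has dimension at least $4\epsilon^{-2}\log n\,[1-o(1)]$.
\end{prop}
\begin{proof}
Fix $0<c<4$, and let $\delta=n^{-c/4}$ and $k=\lfloor c\epsilon^{-2}\log(1/\delta)\rfloor$. It is proved in \cite[Sections 2.3 and 4]{BGK} that, when $\epsilon$, $\delta$, and $k/d$ are small enough, the set $\{w\in S^{d-1}:|\|Aw\|^2-1|>\epsilon\}$ has measure greater than $\delta$ for every $A\in\R^{k\times d}$. Each such set is a union of two half-spaces in the variable $ww^\T$, so the family has VC dimension $O(d^2)$. By the net theorem for families of bounded VC dimension \cite{HW,BEHW}, some set of $O(d^2\delta^{-1}\log(1/\delta))=n^{c/4+o(1)}\leq n$ points meets every member of the family. This set has no linear $\epsilon$-embedding in $\R^k$. Now let $c\to4$.
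\end{proof}

\section{Rigid Point Sets on Unit Spheres}\label{sec:rigid}

Here we prove Theorem \ref{thm:rigid}. We divide the coordinates into $m$ blocks of size $t$. The set $X$ contains a net of the unit sphere of each block, which forces an embedding to be nearly linear on each block. It also contains a binary tree of partial sums for each sample point, which carries this information to the whole space. Both parts are needed. A net of the whole sphere would have too many points, while a tree reaching down to single coordinates would have depth, and hence error, growing with $n$.

The first step is a stability form of the Poincar\'e inequality, whose use against embeddings goes back to Enflo \cite{Enflo}. Dyadic arguments with a logarithmic loss, as in the second step, are familiar from the study of approximately linear maps, see Kalton \cite{Kalton}.

We need the following form of Mehler's formula, see \cite[Section 11.2]{OD}. Let $x$ and $y$ be jointly Gaussian vectors, each of them standard, such that the pairs $(x_a,y_a)$ of coordinates are independent and have correlations $\rho_a$. If $\phi$ and $\psi$ are square integrable, with coefficients $\hat\phi(\nu)$ and $\hat\psi(\nu)$ in the orthonormal Hermite basis, then
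\begin{equation}\label{eq:mehler}
\E\,\phi(x)\psi(y)=\sum_\nu\hat\phi(\nu)\hat\psi(\nu)\prod_a\rho_a^{\nu_a}.
\end{equation}

\begin{lemma}\label{lem:block}
Let $h:\R^t\to\R^k$ be measurable, with $|\ip{h(u)}{h(v)}-\ip uv|\leq3\epsilon\|u\|\|v\|$ for all $u,v$. There is a matrix $A\in\R^{k\times t}$ such that, for a standard Gaussian vector $v$,
\[
\E\|h(v)-Av\|^2\leq27\epsilon t\qquad\text{and}\qquad\left|\|A\|_F^2-t\right|\leq30\epsilon t.
\]
\end{lemma}
\begin{proof}
The hypothesis with $u=v$ shows that $h$ is square integrable. Let $tw_j$ be the squared $L^2$ norm of the part of degree $j$ in its Hermite expansion. The part of degree one is a linear map $v\mapsto Av$ with $\|A\|_F^2=tw_1$. Put $W(\rho)=\sum_jw_j\rho^j$. We take expectations in the hypothesis for $\rho$-correlated standard Gaussian vectors $u$ and $v$. Since $\E\|u\|\|v\|\leq t$, Equation (\ref{eq:mehler}) gives $|W(\rho)-\rho|\leq3\epsilon$ for $0\leq\rho\leq1$. Hence $w_0\leq3\epsilon$ and
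\[
\frac12\sum_{j\geq2}w_j\leq\sum_{j\geq2}(1-2^{1-j})w_j=W(0)-2W(1/2)+W(1)\leq12\epsilon.
\]
So $\sum_{j\neq1}w_j\leq27\epsilon$, and $|W(1)-1|\leq3\epsilon$ then gives $|w_1-1|\leq30\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Number the blocks $0,\dots,m-1$. For $0\leq a\leq\ell$, a \emph{node of level $a$} is one of the $m/2^a$ intervals obtained by cutting $\{0,\dots,m-1\}$ into consecutive pieces of length $2^a$. There are $2m-1$ nodes in all. For a node $U$, let $\Pi_U$ be the projection onto the coordinates in its blocks. For $0\leq a<\ell$, let $g_a$ multiply block $j$ by $(-1)^{\lfloor j/2^a\rfloor}$. These matrices generate a group $\G$ of order $m$. On every node of level $a+1$, the matrix $g_a$ acts as $+1$ on the first half and as $-1$ on the second half.

Let $Q$ be a symmetric $\epsilon$-net of $S^{t-1}$ with at most $q=2(3/\epsilon)^t$ points. Note that $t\leq q\leq\epsilon^{-2t}\leq\epsilon\sqrt P$. The set $X$ consists of a copy of $Q$ in each block, together with the vectors
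\[
\pm\frac{\Pi_Ug\gamma_i}{\|\Pi_Ug\gamma_i\|}\qquad\text{for all nodes $U$, all $g\in\G$, and all $i\leq P$},
\]
which are almost surely well defined. Then $|X|\leq mq+2m(2m-1)P\leq4m^2P$, and (a) holds.

We next specify the event on which (b) holds. For nonzero $v\in\R^t$, let $\pi(v)$ be a point of $Q$ nearest to $v/\|v\|$, with ties broken by a fixed order. Put $\Phi(v)=(\|v\|\mathbf e_{\pi(v)},\,v)\in\R^Q\oplus\R^t$, where the $\mathbf e_z$ are the standard basis vectors of $\R^Q$. Let $\gamma_{ij}\in\R^t$ be the $j$th block of $\gamma_i$, and set
\[
D_j=\frac1P\sum_{i=1}^P\Phi(\gamma_{ij})\Phi(\gamma_{ij})^\T-\E\,\Phi(\gamma_{1j})\Phi(\gamma_{1j})^\T.
\]
By independence, $\E\|D_j\|_F^2\leq\E\|\Phi(\gamma_{1j})\|^4/P=4t(t+2)/P\leq16t^2/P$. By Markov's inequality, with probability at least $0.9$,
\begin{equation}\label{eq:event}
\sum_j\|D_j\|_F\leq\frac{80d}{\sqrt P}\qquad\text{and}\qquad\frac1P\sum_i\|\gamma_i\|^2\leq20d.
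\end{equation}

Assume (\ref{eq:event}), and let $F$ be an odd $\epsilon$-embedding of $X$. For multiples $u,v$ of points of $X$, we have $|\ip{F(u)}{F(v)}-\ip uv|\leq\epsilon\|u\|\|v\|$. Expanding the square, any such multiples $v_1,\dots,v_s$ satisfy
\begin{equation}\label{eq:almostadd}
\Big\|\sum_bF(v_b)\Big\|^2\leq\Big\|\sum_bv_b\Big\|^2+\epsilon\Big(\sum_b\|v_b\|\Big)^2.
\end{equation}
Identify block $j$ with $\R^t$, and define $h_j(v)=\|v\|F(\pi(v))$ and $h_j(0)=0$. Since $Q$ is an $\epsilon$-net, $h_j$ satisfies the hypothesis of Lemma \ref{lem:block}. Let $A_j$ be the resulting matrix, and let $A=(A_0\ \cdots\ A_{m-1})$. Then $|\|A\|_F^2-d|\leq30\epsilon d$. The function $r(v)=F(v)-Av$ is odd, and we define $\Delta_a\geq0$ by
\[
\Delta_a^2=\frac1{mP}\sum_{g\in\G}\sum_{i=1}^P\ \sum_{U\text{ of level }a}\|r(\Pi_Ug\gamma_i)\|^2.
\]
We must show that $\Delta_\ell\leq(30+11\ell)\sqrt{\epsilon d}$.

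We first bound $\Delta_0$. We have $h_j(v)-A_jv=T_j\Phi(v)$, where the columns of $T_j$ are the values of $F$ on the $j$th copy of $Q$ and the columns of $-A_j$. Thus $\|T_j\|_F^2\leq(1+\epsilon)q+(1+30\epsilon)t\leq3q$. By Lemma \ref{lem:block} and (\ref{eq:event}),
\[
\frac1P\sum_{i,j}\|h_j(\gamma_{ij})-A_j\gamma_{ij}\|^2\leq27\epsilon d+\sum_j\tr(T_jD_jT_j^\T)\leq27\epsilon d+\frac{240qd}{\sqrt P}\leq267\epsilon d.
\]
Inequality (\ref{eq:almostadd}), applied to $\gamma_{ij}$ and $-\|\gamma_{ij}\|\pi(\gamma_{ij})$, gives $\|F(\gamma_{ij})-h_j(\gamma_{ij})\|^2\leq5\epsilon\|\gamma_{ij}\|^2$. Each $g\in\G$ acts on a block as $\pm1$, so the average over $\G$ does not affect $\Delta_0$. By the triangle inequality and (\ref{eq:event}),
\[
\Delta_0\leq\sqrt{267\epsilon d}+\sqrt{100\epsilon d}\leq30\sqrt{\epsilon d}.
\]

Now let $U$ be a node of level $a+1$ with halves $U'$ and $U''$, and write $u=\Pi_{U'}g\gamma_i$ and $v=\Pi_{U''}g\gamma_i$. Since $u\perp v$, Inequality (\ref{eq:almostadd}) applied to $u+v$, $-u$, and $-v$ gives
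\[
\|r(u+v)-r(u)-r(v)\|^2\leq(1+\sqrt2)^2\epsilon\|u+v\|^2\leq6\epsilon\|u+v\|^2.
\]
Replacing $g$ by $g_ag$ keeps $u$ and reverses $v$. As $r$ is odd, the sum of $\ip{r(u)}{r(v)}$ over $g\in\G$ vanishes. Consequently, summing $\|r(u)+r(v)\|^2$ over $U$ and averaging over $g$ and $i$ gives exactly $\Delta_a^2$. By the triangle inequality and (\ref{eq:event}),
\[
\Delta_{a+1}\leq\Delta_a+\sqrt{120\epsilon d}\leq\Delta_a+11\sqrt{\epsilon d}.
\]
Part (b) follows by induction on $a$.
\end{proof}

\section{Inner Product Bounds for Gaussian Samples}\label{sec:sample}

In this section, we prove Theorem \ref{thm:sample}. The idea is to replace the weights $\ip{x_i}{Ry_j}$ in (\ref{eq:sample}) by weights whose mean absolute value is at most about $1$, and which act in almost the same way on all bounded vectors. We obtain them by truncating the likelihood ratio of a correlated Gaussian pair just above $e^I$, as is done in the theory of channel resolvability \cite{HV}. Passing from scalars to vectors by Grothendieck's inequality follows the treatment of sparse random graphs by Gu\'edon and Vershynin \cite{GV}.

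\subsection{Bounds for a Sampled Kernel}

For probability measures $\mu$ and $\nu$ on $\R^d$ and a function $H\in L^2(\mu\times\nu)$, let
\[
\|H\|_{\mu,\nu}=\sup_{|\phi|\leq1,\ |\psi|\leq1}\iint H(x,y)\phi(x)\psi(y)\,d\mu(x)\,d\nu(y).
\]
The next lemma is a simple relative of the sampling theorems for the cut norm in \cite{AFKK,RV}.

\begin{lemma}\label{lem:sampling}
Let $\mu_N$ and $\nu_N$ be the empirical measures of independent samples $x_1,\dots,x_N$ from $\mu$ and $y_1,\dots,y_N$ from $\nu$. Then
\[
\E\|H\|_{\mu_N,\nu_N}\leq\|H\|_{\mu,\nu}+\frac4{\sqrt N}\|H\|_{L^2(\mu\times\nu)}.
\]
\end{lemma}
\begin{proof}
Put $h_\psi(x)=\int H(x,y)\psi(y)\,d\nu(y)$, so that $\|H\|_{\mu,\nu}=\sup_{|\psi|\leq1}\int|h_\psi|\,d\mu$. Let $\xi_1,\dots,\xi_N$ be independent random signs. We use symmetrization, followed by the contraction principle for the $1$-Lipschitz function $|\cdot|$, see \cite[Chapters 4 and 6]{LT}:
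\begin{align*}
\E\|H\|_{\mu_N,\nu}-\|H\|_{\mu,\nu}
&\leq\frac2N\,\E\sup_\psi\sum_i\xi_i|h_\psi(x_i)|\leq\frac2N\,\E\sup_\psi\sum_i\xi_ih_\psi(x_i)\\
&=\frac2N\,\E\int\Big|\sum_i\xi_iH(x_i,y)\Big|\,d\nu(y)\leq\frac2{\sqrt N}\|H\|_{L^2(\mu\times\nu)}.
\end{align*}
Now condition on the $x_i$ and repeat the argument in the second variable. Replacing $\nu$ by $\nu_N$ adds at most $2N^{-1/2}\|H\|_{L^2(\mu_N\times\nu)}$. By Jensen's inequality, the expectation of this term is at most $2N^{-1/2}\|H\|_{L^2(\mu\times\nu)}$.
\end{proof}

\subsection{Bounds for the Truncated Likelihood Ratio}

From now on, $\mu=\nu$ is the standard Gaussian measure on $\R^d$, and $R$, $\sigma$, and $I$ are as in Theorem \ref{thm:sample}. We set
\[
b=2\log(1/\sigma)\qquad\text{and}\qquad D=\exp\left((\sqrt I+\sqrt b)^2\right).
\]

\begin{lemma}\label{lem:kernel}
There is a function $K$ on $\R^d\times\R^d$, with $|K|\leq D$ and $\|K\|_{L^1(\mu\times\mu)}\leq1$, such that $H(x,y)=K(x,y)-\ip{x}{Ry}$ satisfies
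\[
\|H\|_{\mu,\mu}\leq2\sigma^2\qquad\text{and}\qquad\|H\|_{L^2(\mu\times\mu)}\leq2\sqrt D.
\]
\end{lemma}
\begin{proof}
After an orthogonal change of coordinates, $R$ is diagonal with entries $\rho_1,\dots,\rho_d$. Let $\mu_R$ be the distribution of the pair $(x,y)$ with coordinates
\[
x_a=\sqrt{\tfrac{1+\rho_a}2}\,u_a+\sqrt{\tfrac{1-\rho_a}2}\,v_a,\qquad y_a=\sqrt{\tfrac{1+\rho_a}2}\,u_a-\sqrt{\tfrac{1-\rho_a}2}\,v_a,
\]
where the $u_a$ and $v_a$ are independent standard normal variables. The correlation of $x_a$ and $y_a$ is $\rho_a$. Let $M$ be the density of $\mu_R$ with respect to $\mu\times\mu$. Comparing the two Gaussian densities gives
\[
\log M(x,y)=I+\frac12\sum_a\rho_a(u_a^2-v_a^2).
\]
For $0\leq s\leq1$, the convexity of $z\mapsto-\log(1-z)$ yields
\[
\int e^{s(\log M-I)}\,d\mu_R=\prod_a(1-s^2\rho_a^2)^{-1/2}\leq e^{s^2I}.
\]
Hence $\mu_R(M>D)\leq\exp(s^2I-2s\sqrt{Ib}-sb)$. We choose $s=\sqrt{b/I}$ if $b\leq I$, and $s=1$ otherwise. In both cases, $\mu_R(M>D)\leq e^{-b}=\sigma^2$. The truncation $M_D=\min\{M,D\}$ therefore satisfies
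\begin{equation}\label{eq:trunc}
\|M-M_D\|_{L^1(\mu\times\mu)}\leq\mu_R(M>D)\leq\sigma^2.
\end{equation}

Define $K(x,y)=\frac12(M_D(x,y)-M_D(x,-y))$. Then $|K|\leq D$ and $\|K\|_{L^1}\leq1$, so $\|K\|_{L^2}^2\leq D$. The function $\ip{x}{Ry}$ has squared $L^2$ norm $\|R\|_F^2\leq2I\leq e^I\leq D$. This proves the bound on $\|H\|_{L^2}$.

Let $H_0(x,y)=\frac12(M(x,y)-M(x,-y))-\ip{x}{Ry}$. We evaluate its integral against $\phi(x)\psi(y)$ by (\ref{eq:mehler}). Taking the odd part in $y$ removes the terms of even degree, and subtracting $\ip{x}{Ry}$ removes those of degree one. All remaining terms have degree at least three, so the Cauchy-Schwarz inequality gives $\|H_0\|_{\mu,\mu}\leq\sigma^3$. By (\ref{eq:trunc}), $\|H\|_{\mu,\mu}\leq\sigma^3+\sigma^2\leq2\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sample}]
Condition (\ref{eq:Nlarge}) implies that $D/N\leq\sigma^4$. Let $K$ and $H$ be as in Lemma \ref{lem:kernel}. By Lemma \ref{lem:sampling}, $\E\|H\|_{\mu_N,\nu_N}\leq10\sigma^2$, so $\|H\|_{\mu_N,\nu_N}\leq200\sigma^2$ with probability at least $0.95$.

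The variable $S=N^{-2}\sum_{i,j}|K(x_i,y_j)|$ has mean at most $1$. Two of its terms are independent unless they share an index, and each has second moment at most $D$. Its variance is therefore at most $2D/N\leq2\sigma^4$. By Chebyshev's inequality, $S\leq1+10\sigma^2$ with probability at least $0.98$.

Suppose that both events occur. Grothendieck's inequality, whose constant is less than $2$ by \cite{Krivine}, states that for a real matrix $(h_{ij})$ and vectors $p_i,q_j$ of norm at most $1$,
\[
\Big|\sum_{i,j}h_{ij}\ip{p_i}{q_j}\Big|\leq2\max_{\phi_i,\psi_j\in\{-1,1\}}\sum_{i,j}h_{ij}\phi_i\psi_j.
\]
For vectors of norm at most $2$, we conclude that
\begin{align*}
\frac1{N^2}\sum_{i,j}\ip{x_i}{Ry_j}\ip{p_i}{q_j}
&=\frac1{N^2}\sum_{i,j}\big(K(x_i,y_j)-H(x_i,y_j)\big)\ip{p_i}{q_j}\\
&\leq S\max_{i,j}|\ip{p_i}{q_j}|+8\|H\|_{\mu_N,\nu_N},
\end{align*}
which gives (\ref{eq:sample}).
\end{proof}

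Both results used in Section \ref{sec:lower} have now been established, and with them Theorem \ref{thm:main} and Corollary \ref{cor:dist}.

\end{document}
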